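\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mt}{\mathrm{MT}}
\newcommand{\irr}{\mathrm{Irr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caP}{\mathcal{P}}
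\newcommand{\caW}{\mathcal{W}}
\newcommand{\un}{\underline{n}}

\begin{document}

\title[The number of irreducible modules]{The number of irreducible modules of a restricted Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldvoss has conjectured that a finite-dimensional restricted Lie algebra $L$ has at most $p^{\mt(L)}$ irreducible modules with a given $p$-character, where $\mt(L)$ is the maximal dimension of a torus of $L$. We prove this up to an absolute constant in the base: for $p>3$ the number is at most $(Cp)^{\mt(L)}$, and one can take $C=10$ if $p>30$. We also show, in every characteristic, that it is at most $p^d$ if $L$ has a $p$-subalgebra of codimension $d$ containing no non-zero ideal. For $p>3$ this yields the conjecture itself for the $p$-envelopes of all Witt algebras $W(m;\un)$ and of all non-graded special algebras.
\end{abstract}


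\maketitle

\section*{Introduction}

Malle and Robinson \cite{MR} proposed that a $p$-block of a finite group has at most $p^s$ irreducible modules, where $s$ is the sectional rank of a defect group. For restricted Lie algebras there is an older question of the same shape. Let $\irr(L,\chi)$ be the set of isomorphism classes of irreducible $L$-modules with $p$-character $\chi$. Extending a conjecture of Humphreys on classical Lie algebras \cite[Section 10]{Hum}, Feldvoss conjectured that
$$\vert\irr(L,\chi)\vert\le p^{\mt(L)}$$
for all $L$ and $\chi$ (see \cite[Introduction]{FSW} and \cite[Conjecture 3.4]{BF}). Equality holds for tori. Feldvoss, Siciliano, and Weigel proved the conjecture for solvable $L$ \cite[Theorem 3.1]{FSW}. It is also known for $W(1;1)$ and for characters of standard Levi form of classical Lie algebras (see \cite{BF}). For reductive $L$ and $p$ larger than the Coxeter number, Bezrukavnikov, Mirkovi\'c, and Rumynin \cite{BMR,BMR2} count the irreducible modules geometrically. Shi \cite{Shi} has recently reduced the case $p>\dim L$, in which no Lie algebras of Cartan type occur, to the reductive one.

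Our main result is that the conjectured exponent is correct for {\em every\/} restricted Lie algebra and {\em every\/} $p$-character:
$$\vert\irr(L,\chi)\vert\le(10p)^{\mt(L)}\qquad\mbox{if }p>30\,,$$
and the same holds for all $p>3$ with a larger absolute constant (see Theorem \ref{main}). We know of no published bound of the form $p^{c\,\mt(L)}$ in this generality. We do not remove the constant, so the conjecture as stated is proved here only for the class of Lie algebras in Theorem \ref{first}(1). That class contains the Witt algebras $W(m;\un)$, with no restriction on the $p$-character.

Section 1 reduces the problem to central extensions of $p$-envelopes of simple Lie algebras. In Section 2 we estimate the trace of tensoring with a truncated symmetric algebra on a Grothendieck group. This bounds the number of irreducible modules in terms of the codimension of a subalgebra (see Theorem \ref{index}). Section 3 compares this codimension with the toral rank. For Hamiltonian and contact algebras it can be about twice the toral rank, and for graded special algebras it can be too large by one. To close these gaps, Section 4 attaches to a filtered Lie algebra and an arbitrary $p$-character a graded Lie algebra $\fl$ that controls the irreducible modules (see Theorem \ref{filt}). Sections 5--7 show that either the negative part of $\fl$ is small, or $\fl$ contains enough vector fields to force most irreducible modules to be large. The classical Lie algebras are treated in Section 8 by the orthogonality relations for Green functions. The last section assembles the proof, using the classification of the simple Lie algebras \cite{PS}.

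Throughout, $\F$ is an algebraically closed field of characteristic $p>0$, and Lie algebras and modules are finite-dimensional unless stated otherwise. We write $[M:E]$ for a composition multiplicity and $s(U):=S(U)/(u^p\mid u\in U)$. We often use that $\mt(L)=\mt(I)+\mt(L/I)$ for every $p$-ideal $I$ \cite[Lemma 1.2.6]{St}. Our reference for Lie algebras of Cartan type is \cite[Chapters 4, 6, and 7]{St}.

\section{Irreducible modules and $p$-ideals}

A {\em twist\/} of a restricted Lie algebra $L$ is a restricted Lie algebra $\hat L$ with a central element $c=c^{[p]}\ne0$ such that $\hat L/\F c=L$. An $\hat L$-module always means a module over $u'(\hat L):=u(\hat L)/(c-1)$, and $n(\hat L)$ is the number of irreducible ones. The preimage of $K\subseteq L$ in $\hat L$ is denoted by $\hat K$. Let $N(L)$ be the maximum of $n(\hat K)$ over all twists of all $p$-subalgebras $K$ of $L$.

The $p$-map $x\mapsto x^{[p]}+\chi(x)^pc$ on $L\oplus\F c$ shows that $\vert\irr(L,\chi)\vert\le N(L)$. If $\dim L=1$, then clearly $N(L)\le p^{\mt(L)}$. The next result is Clifford theory in the form due to Blattner \cite{Bl}.

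\begin{pro}\label{cliff}
If $I$ is a $p$-ideal of $L$, then $N(L)\le N(I)N(L/I)$. In particular, $N(L)=1$ if $L$ is unipotent.
\end{pro}

\begin{proof}
Since we may replace $(L,I)$ by $(K,K\cap I)$, it suffices to show that a given irreducible $\hat I$-module $(V,\varrho)$ lies in at most $N(L/I)$ irreducible $\hat L$-modules. The pairs $(x,a)\in\hat L\times\mathfrak{gl}(V)$ with $\varrho([x,y])=[a,\varrho(y)]$ for all $y\in\hat I$ form a restricted Lie algebra. Let $K$ be its image in $L$. Its quotient by $\{(y,\varrho(y))\mid y\in\hat I\}$ is a twist of $K/I$.

Let $J$ be the annihilator of $V$ in $u'(\hat I)$. Every irreducible $\hat L$-module containing $V$ contains an irreducible $\hat K$-module $M$ with $JM=0$. The space $\Hom_{\hat I}(V,M)$ is an irreducible module for our twist of $K/I$, and it determines $M$. So it remains to prove that the $\hat L$-module induced from $M$ is irreducible.

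Let $x_1,\dots,x_d$ be a basis of $\hat L$ modulo $\hat K$. The bimodule homomorphisms $J\to\End V$, $a\mapsto\varrho([a,x_i])$, are linearly independent, because all derivations of $\End V$ are inner. As $\End V$ is an irreducible bimodule, there are $a_j\in J$ with $\varrho([a_j,x_i])=\delta_{ij}$. The element $a_j$ lowers the Poincar\'e--Birkhoff--Witt filtration of the induced module and acts on the graded space $s(L/K)\otimes M$ as $\partial/\partial x_j$. Hence every non-zero submodule meets $M$.
\end{proof}

\section{An upper bound in terms of a subalgebra}

The following estimate is used throughout the paper.

\begin{lem}\label{trace}
Let $\hat H$ be a twist of $H$, let $U$ and $R$ be restricted $H$-modules, and let $I$ be the annihilator of $U$ in $H$. Then, summing over the irreducible $\hat H$-modules,
$$\sum_E[R\otimes s(U)\otimes E:E]\le(\dim R)\,p^{\dim U}\,n(\hat I)\,.$$
\end{lem}

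\begin{proof}
Put $d:=\dim U$. The representation ring $\mathbb{Z}[t_1^{\pm1},\dots,t_d^{\pm1}]^{S_d}$ of $\mathrm{GL}(U)$ acts by tensor products on the complexified Grothendieck group of $\hat H$-modules. Let $\theta$ be the operator given by $s(U)$, that is, by $\prod_i(1+t_i+\dots+t_i^{p-1})$. The Frobenius twists of the exterior powers of $U$ are trivial $H$-modules. Thus every simultaneous eigenvalue of the ring is given by a point with $t_i^p=1$ for all $i$. Hence $0$ and $p^d$ are the only possible eigenvalues of $\theta$.

The matrix with entries $p^{-d}[s(U)\otimes E:E']\dim E'/\dim E$ is stochastic. So the multiplicity of the eigenvalue $p^d$ is the number of closed communicating classes of this matrix. All $\hat I$-composition factors of an irreducible module $E$ are isomorphic. If $E$ and $E'$ have the same one, then $\Hom_{\hat I}(E,E')$ is a non-zero restricted $H/I$-module, and its tensor product with $E$ maps onto $E'$. Every irreducible restricted $H/I$-module is a composition factor of a tensor power of $U$, since the matrix coefficients of the faithful module $U$ generate the local algebra $u(H/I)^*$. As $U\subseteq s(U)$, it follows that $E$ and $E'$ communicate. So the multiplicity of $p^d$ is at most $n(\hat I)$.

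Finally, the operator given by $R$ commutes with $\theta$, and its eigenvalues have absolute value at most $\dim R$. The sum in question is the trace of the product of these two operators.
\end{proof}

\begin{thm}\label{index}
If $H$ is a $p$-subalgebra of $L$ containing no non-zero ideal of $L$, then $N(L)\le p^{\dim L/H}$.
\end{thm}

\begin{proof}
The subalgebras $H_0:=H$, $H_{i+1}:=\{x\in H_i\mid[x,L]\subseteq H_i\}$ form a restricted filtration that ends with $0$. So the annihilator $H_1$ of $L/H$ is unipotent.

Let $\hat K$ be a twist of $K\subseteq L$, and let $E$ be an irreducible module for the preimage of $K\cap H$. The direct sum of the irreducible $\hat K$-modules containing $E$ is a quotient of the module induced from $E$. Over $K\cap H$ the latter has the same composition factors as $s(K/K\cap H)\otimes E\subseteq s(L/H)\otimes E$. Hence $n(\hat K)\le\sum_E[s(L/H)\otimes E:E]$, and Lemma \ref{trace} applies.
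\end{proof}

\section{Tori in Lie algebras of Cartan type}

Let $p>3$. Let $\caO=\caO(m;\un)$ be the divided power algebra, $\fm$ its maximal ideal, and $\tau$ its top monomial. Put $D:=n_1+\dots+n_m$, and let $u_i:=x_i^{(p^{n_i})}$ in the completed divided power algebra $\caO((m))$. Let $W=W(m;\un)$, let $W_p$ be its $p$-closure in $\mathrm{Der}\,\caO$, and let $\Omega$ be the de Rham complex. Then $H^*(\Omega)$ is the exterior algebra on the classes of the $du_i$, and $W_p$ acts trivially on it.

A simple Lie algebra $\fs$ of Cartan type is either $W$, or a contact algebra ($m=2r+1$), or it is defined by a volume form ($m\ge3$) or a Hamiltonian form ($m=2r$) $\omega\in e^u\Omega$ with $u\in\langle u_1,\dots,u_m\rangle_\F$. The form is of the {\em first type\/} if $u=0$, and of the {\em second type\/} otherwise. We need the following facts from \cite[Chapter 6]{St} and \cite{Sk1}, where forms are taken up to scalars and admissible automorphisms.
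\begin{itemize}
\item There are two volume forms of the first type. One is exact and gives the graded algebra, and the other is not exact.
\item A Hamiltonian form of the first type is determined by its constant term and its class in $\Lambda^2H^1(\Omega)$. We denote the rank of this class by $2k$.
\item Every contact algebra is isomorphic to its associated graded algebra.
\end{itemize}
Let $L\subseteq W_p$ be the $p$-closure of $\fs$. The natural grading of $\caO$ (with $\deg x_m=2$ in the contact case) induces a restricted filtration of $L$, and $\dim L/L_{(0)}=D$.

\begin{pro}\label{tori}
The number $\mt(L)$ is at least
\begin{itemize}
\item $D$ for $W$ and for the non-graded special algebras,
\item $D-1$ for the graded special algebras,
\item $D-r+k$ for Hamiltonian forms of the first type,
\item $D-r+1$ for Hamiltonian forms of the second type,
\item $D-r$ for the contact algebras.
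\end{itemize}
For a Hamiltonian form of the first type, the classes of the forms $\iota_Y\omega$ with $Y\in L\cap W$ span a space of dimension at most $2k$.
\end{pro}

\begin{proof}
Suppose we are given $m-j$ closed $1$-forms $\theta_a$ and $j$ elements $f_b\in\fm$ such that the $\theta_a$ and $df_b$ form a basis of $\Omega^1$, and the $\theta_a$ and $f_b^{p-1}df_b$ give a basis of $H^1(\Omega)$. Then the closed forms $\theta_a$ and $df_b/(1+f_b)$ give bases of both. The dual vector fields commute, so their $p$-closure $T$ is abelian and transitive. Thus $\dim T=D$ and $\caO\cong u(T)^*$. If $T$ were not a torus, some non-constant $g$ would satisfy $Tg\subseteq\F$, and $dg$ would be a non-trivial $\F$-linear combination of our forms. So $T$ is a torus. Since the $1+f_b$ are weight vectors, a subtorus of dimension $D-j$ annihilates all $\theta_a$ and $f_b$.

A torus of $W_p$ that annihilates a contact form or a form of the first type lies in the corresponding algebra $L$. Indeed, the annihilator of the form normalizes $L$ and lies in $L+W_{(1)}$, so it is unipotent modulo $L$.

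Put $y_i:=x_i+x_i^{(p^{n_i-1})}$ and $\eta_i:=d(x_i+u_i)$. The forms
$$\eta_1\wedge\dots\wedge\eta_m\,,\qquad dy_1\wedge\eta_2\wedge\dots\wedge\eta_m\,,\qquad\eta_m+\textstyle\sum_{a\le r}y_a\eta_{a+r}$$
settle $W$, the volume forms of the first type, and the contact algebras.

Now let $\omega$ be Hamiltonian of the first type, with class $\sum_{a\le k}\xi_a\wedge\xi_a'$. On the span of the $y_i$, the map $f\mapsto df(0)$ is a linear bijection and $f\mapsto[f^{p-1}df]$ is a semilinear one. In a symplectic space of dimension $2r$, any subspace of dimension $2k$ meets some isotropic subspace of dimension $r-k$ trivially. So there are $f_{k+1},\dots,f_r$ whose differentials at $0$ span an isotropic subspace, and for which the classes $[f_a^{p-1}df_a]$ are independent modulo the $\xi_a,\xi_a'$. The constant term and the class of a closed $1$-form can be prescribed independently. Hence we can choose $\theta_a,\theta_a'$ as in the first paragraph such that
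$$\textstyle\sum_{a\le k}\theta_a\wedge\theta_a'+\sum_{a>k}df_a\wedge\theta_a'$$
has the same constant term and class as $\omega$. This gives $\mt(L)\ge D-(r-k)$.

The infinite-dimensional $p$-closure $\fs^\infty$ of $\fs$ in $\mathrm{Der}\,\caO((m))$ maps onto $L$, lies in $W+\sum_{i,j}\F\partial_i^{p^j}$, and contains elements $\partial_i^{p^{n_i}}+Y_i$ with $Y_i\in L_{(0)}$. If $\omega$ is of the second type, some $\partial_i^{p^{n_i}}$ multiplies $\omega$ by a non-zero scalar, and then so does $Y_i$. Thus $\gr L$ maps onto a one-dimensional torus, and the kernel contains the graded simple algebra. Since $\mt(L)\ge\mt(\gr L)$ by semicontinuity (cf.\ \cite{Sk2}), the remaining bounds follow.

For the last assertion write $\omega=d\alpha$ with $\alpha\in\Omega^1+\sum_{a\le k}v_a\,dv_a'$, where the $v_a,v_a'$ span a subspace $R$ of $\langle u_1,\dots,u_m\rangle_\F$. The space $\caO^+:=\caO+R\caO$ is $W$-stable. We have $X\alpha=\iota_X\omega+d(\alpha(X))\in d\caO^+$ for $X\in\fs$, and hence $\fs^\infty\alpha\subseteq d\caO^+$. Moreover, $\partial_i^{p^j}\alpha\in dR$ for $j\ge n_i$. So for $Y\in L\cap W$ we get $\iota_Y\omega\in d\caO^+\cap\Omega^1=d\caO+dR$.
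\end{proof}

A restricted Lie algebra without non-zero proper $p$-ideals is one-dimensional or the minimal $p$-envelope of a simple Lie algebra \cite[Lemma 6.2]{FSW}. We call the simple algebras that arise in this way from a maximal subnormal series of $p$-subalgebras of $L$ the {\em simple factors\/} of $L$.

\begin{thm}\label{first}
Let $L$ be a restricted Lie algebra of characteristic $p>3$.
\begin{enumerate}
\item[(1)] If every simple factor of $L$ is some $W(m;\un)$, a non-graded special algebra, or $\fsl_n$ with $p\nmid n$, then $N(L)\le p^{\mt(L)}$. In particular, Feldvoss's conjecture holds for $L$.
\item[(2)] In general, $N(L)\le p^{8\mt(L)}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{cliff} we may assume that $L$ is the minimal $p$-envelope of a simple Lie algebra. By \cite{PS} this algebra is of classical, Cartan, or Melikian type. We apply Theorem \ref{index}. In Cartan type take $H=L_{(0)}$ and use Proposition \ref{tori}. A classical algebra of rank $\ell$ has a proper parabolic subalgebra of codimension $\ell$ in type $A$, and of codimension at most $57\ell/8$ in general. Its toral rank is $\ell$, except that $\mt(\mathfrak{psl}_n)=n-2$ if $p\mid n$. The Melikian algebra $\mathcal{M}(n_1,n_2)$ contains $W(2;\un)$, and its $p$-envelope has a $p$-subalgebra of codimension $n_1+n_2+3$.
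\end{proof}

\section{Irreducible modules of filtered restricted Lie algebras}

Let $(L_{(j)})_{j\in\mathbb{Z}}$ be a finite descending restricted filtration of $L$, and let $\hat L$ be a twist of $L$. A linear form $\lambda$ on $\hat L$ with $\lambda(c)=1$ determines lifts $\hat x\in\ker\lambda$ of the elements of $L$ and a cocycle $B(x,y):=\lambda([\hat x,\hat y])$. Put
$$L^{(j)}:=\{x\in L_{(j)}\mid B(x,L_{(1-j)})=0\}\,.$$
Let $\fl_j$ be the image of $L^{(j)}$ in $\gr_jL$, and let $\fl:=\bigoplus_j\fl_j$.

For restricted modules, a comparison with the graded algebra was used in \cite[Theorem 4.3]{FSW}. In general the given filtration does not pass to $u'(\hat L)$. We replace it by the mean of the filtrations $L_{(j)}$ and $L^{(j)}$. The positive part of this mean is built like Vergne's polarization \cite{Ve}.

\begin{thm}\label{filt}
The space $\fl$ is a graded $p$-subalgebra of $\gr L$. For a suitable $\lambda$ there are a graded twist $\hat\fl$ of $\fl$ with $\deg c=0$, and a partition of the irreducible $\hat L$-modules into possibly empty sets $\Sigma_E$ indexed by the irreducible $\hat\fl_0$-modules $E$, with the following property. Let $\Delta(E)$ be the $\hat\fl$-module induced from the $\hat\fl_{\ge0}$-module $E$. To every non-empty $\Sigma\subseteq\Sigma_E$ there belongs a non-zero graded quotient $M(\Sigma)$ of $\Delta(E)$ such that:
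\begin{enumerate}
\item[(1)] $M(\Sigma)$ and $\bigoplus_{S\in\Sigma}M(\{S\})$ have the same composition factors.
\item[(2)] $\vert\Sigma\vert\le\dim\End_{\hat\fl}M(\Sigma)$.
\item[(3)] If $y\in\fl_{-1}$ annihilates $E\subseteq M(\Sigma')$ for all $\Sigma'\subseteq\Sigma$ with one or two elements, then it annihilates $E\subseteq M(\Sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose $\lambda$. For $a\ge1$ the radical $R_a$ of $B$ on $L_{(a)}$ depends only on the restriction of $\lambda$ to $\hat L_{(a+1)}$. Suppose this restriction has been defined. Take elements $y\in\hat L_{(a)}$ lifting a basis of $R_a$ modulo $R_a\cap L_{(a+1)}$, and extend $\lambda$ to $\hat L_{(a)}$ so that $\lambda(y)^p=\lambda(y^{[p]})$ for these $y$. After reaching $a=1$, extend $\lambda$ arbitrarily. As $R_a\cap L_{(a+1)}\subseteq R_{a+1}$, the space $L_+:=\sum_{a\ge1}R_a$ is spanned by elements $x$ with $\lambda(\hat x^{[p]})=0$.

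For $a\ge b$ put $L_{a,b}:=L_{(a)}\cap L^{(b)}$. The cocycle identity and the identity $B(x^{[p]},y)=B(x,(\ad x)^{p-1}y)$ give
\begin{equation}\label{bi}
[L_{a,b},L_{a',b'}]\subseteq L_{a+a',\min\{a+b',a'+b\}}\,,\qquad L_{a,b}^{[p]}\subseteq L_{pa,(p-1)a+b}\,.
\end{equation}
By Gaussian elimination, $L$ has a basis $(x_i)$ adapted to the filtration in which each $x_i$ pairs non-trivially under $B$ with at most one basis vector $x_{i'}$. Let $a_i$ be the filtration degree of $x_i$, put $a_{i'}:=-\infty$ if $x_i$ has no partner, and let $b_i:=\min\{a_i,-a_{i'}\}$. Then $L_{a,b}$ is spanned by the $x_i$ with $a_i\ge a$ and $b_i\ge b$. So $\fl$ is spanned by the symbols of the $x_i$ with $a_i=b_i$, and it is a $p$-subalgebra by \eqref{bi}.

Give $\hat x_i$ the degree $(a_i+b_i)/2$ and $c$ the degree $0$. The degrees of two partners add up to $\min\{0,a_i+a_{i'}\}$. So by \eqref{bi} we obtain a descending Lie filtration of $\hat L$. Its positive part is the lift of $L_+$, since both are spanned by the basis vectors with $a_i>\max\{0,a_{i'}\}$. By the choice of $\lambda$ and Jacobson's formula this part is closed under the $p$-map. Hence the new filtration is restricted. From now on $\gr$ refers to it. By the Poincar\'e--Birkhoff--Witt theorem, $\gr u'(\hat L)=u'(\gr\hat L)$.

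By \eqref{bi}, the element $c$ and the symbols of the $\hat x_i$ with $a_i>b_i$ span an ideal $\mathfrak{a}$ of $\gr\hat L$ whose brackets and $p$-th powers of basis vectors lie in $\F c$, and $\gr\hat L/\mathfrak{a}=\fl$. These basis vectors come in pairs of partners, so $\mathfrak{a}$ is a Heisenberg algebra. Thus $u'(\mathfrak{a})=\End\caF$ for a graded space $\caF$, which we normalize to have top degree $0$. For homogeneous $x\in\gr\hat L$ choose $q(x)\in\End\caF$ of the same degree such that $x-q(x)$ centralizes $\mathfrak{a}$. These differences and $1$ span a graded twist $\hat\fl$ of $\fl$, and
$$\gr u'(\hat L)=\End\caF\otimes u'(\hat\fl)\,.$$

In each irreducible $\hat L$-module choose an irreducible submodule $F$ for the non-negative part of $\hat L$. The positive part is a unipotent ideal of the latter and annihilates $F$. So $F=\caF_0\otimes E$ for an irreducible $\hat\fl_0$-module $E$. This defines the sets $\Sigma_E$. For $\Sigma\subseteq\Sigma_E$ the module $Q:=\bigoplus_{S\in\Sigma}S$ is generated by the diagonal copy of $F$, so it is a quotient of the filtered module $\tilde\Delta$ induced from $F$. With the quotient filtration, $\gr Q=\caF\otimes M(\Sigma)$, where $M(\Sigma)$ is generated by its top component $E$.

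Now (1) holds because the composition factors of $\gr Q$ do not depend on the filtration of $Q$, and (2) holds because $\gr\End_{\hat L}Q$ embeds into $\End_{\gr\hat L}\gr Q$. For (3), let $\tilde y\in u'(\hat L)$ have symbol $y$, and let $\tilde\Delta^+$ be the part of $\tilde\Delta$ of degree $>-1$. Then $yE=0$ in $M(\Sigma)$ if and only if for each $v\in F$ there is $w\in\tilde\Delta^+$ such that $\tilde yv-w$ vanishes in every $S\in\Sigma$. As $\gr\tilde\Delta^+\subseteq\caF\otimes E$, the space $\tilde\Delta^+$ embeds into each $S$. So any single $S$ determines $w$, and (3) follows.
\end{proof}

\section{Multiplicities in induced modules}

{\em In Sections 5--8 we assume that $p>30$.} Let $L$ be the $p$-envelope of a simple special, Hamiltonian, or contact algebra, and apply Theorem \ref{filt} to a twist $\hat L$. Put $V:=\gr_{-1}L$ and $U:=\fl_{<0}$, so that $\fl_0\subseteq\mathfrak{gl}(V)$. In Sections 5--7, $C\ge7$ is a number such that
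\begin{equation}\label{hyp}
N(K)\le(Cp)^{\mt(K)}\quad\mbox{whenever }\dim K\le(\dim V)^2\,.
\end{equation}
For a restricted $\fl_0$-module $X$ let $t(X)$ be the maximal dimension of a torus of $\fl_0$ annihilating $X$. Put
$$\rho(X):=\dim X+t(X)\,,\qquad b(X):=p^{\dim X}(Cp)^{t(X)}\le(Cp)^{\rho(X)}\,.$$
Theorem \ref{filt}(1) and Lemma \ref{trace} give
\begin{equation}\label{basic}
\vert\Sigma_E\vert\le[s(U)\otimes E:E]\qquad\mbox{and}\qquad n(\hat L)\le b(U)\,.
\end{equation}

We improve this when $\fl$ contains certain vector fields. For $\pi\in\Lambda^2V$ and a polynomial $f$ on $V$ put $X_f^\pi:=\pi(df,\cdot)$. In the contact case $\pi$ will be the inverse of the symplectic form on $V$, and $X_f^\pi$ stands for the contact field of $f$. The commutation relations are then the same modulo $\gr_{-2}L$.

Let $J\subseteq V^*$ and $\Pi\subseteq\Lambda^2V$ be $\fl_0$-submodules. Put $U_0:=(\fl_{-1}\cap J^\perp)\oplus\fl_{<-1}$ and $\bar U:=U/U_0$, and let $\fp_i$ be the span of the $X_f^\pi$ with $f\in S^{i+2}J$ and $\pi\in\Pi$. For the rest of this section we assume:
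\begin{itemize}
\item[(H1)] $\bar U\ne0$, and $\fp_i\subseteq\fl_i$ for $-1\le i\le5$.
\item[(H2)] If $\dim\bar U>1$, then the Koszul complex $\Lambda^2\bar U\otimes\fp_2\to\bar U\otimes\fp_1\to\fp_0$ is exact.
\item[(H3)] $\fp_0$ acts non-trivially on at most one $\fl_0$-composition factor $Y$ of $V$. This factor occurs in $U$, and the image $\fh$ of $\fp_0$ is $\fsp(Y)$, or $\fsl(Y)$ with $\dim Y<p$. If there is no such factor, we put $Y:=0$ and $\fh:=0$.
\end{itemize}
Let $\ell$ be the rank of $\fh$, and let $U'$ be the direct sum of the composition factors of $U$ other than $Y$.

The space $[\fl_{-1},\fp_1]$, computed in $\hat\fl$, is an ideal of $\hat\fl_0$ that maps onto $\fp_0$. If it does not contain $c$, we identify it with $\fp_0$ and call $E$ {\em exceptional\/} if all $X^\pi_{z^2}$ with $z\in J$ and $\pi\in\Pi$ act on $E$ with square zero. If it contains $c$, no $E$ is called exceptional. This dichotomy goes back to Rudakov \cite{Ru} and Shen \cite{Shen}. The finite difference in the next proof is modelled on the differentiators of Billig and Futorny \cite{BiF}.

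\begin{pro}\label{graded}
If no $E$ is exceptional, then $n(\hat L)\le b(U_0)$. Otherwise, with $\gamma:=(4/C)^\ell$,
$$\sum_{E\ \mathrm{not\ exceptional}}\vert\Sigma_E\vert\le(1-\gamma)\,b(U_0)\,,\qquad\sum_{E\ \mathrm{exceptional}}[s(U)\otimes E:E]\le\gamma\,b(U')\,.$$
In both cases $n(\hat L)\le\max\{b(U_0),b(U')\}$.
\end{pro}

\begin{proof}
Choose $\delta\in\fl_{-1}\setminus U_0$, so that $\fp_i=[\delta,\fp_{i+1}]$. In $\fl$ the space $U_0$ centralizes $\fp_i$ for $0\le i\le5$. In $\hat\fl$ the Jacobi identity therefore shows first that $\fl_{<-1}$ centralizes $\fp_1,\dots,\fp_4$, and then that $U_0$ centralizes $\fp_1,\fp_2,\fp_3$. So $U_0$ is an ideal of the Lie algebra $\fk$ generated by $\hat\fl_{\le0}$ and $\fp_1,\fp_2,\fp_3$.

Put $\bar\Delta(E):=\Delta(E)/U_0\Delta(E)=s(\bar U)\otimes E$. A composition series of $u(U_0)E$ over $\hat\fl_0+U_0$ gives a $\fk$-filtration of $\Delta(E)$ in which each $\bar\Delta(E')$ occurs $[s(U_0)\otimes E:E']$ times. The $\fk$-module $\Delta(E)$ has an irreducible head, which is a quotient of every $M(\{S\})$ with $S\in\Sigma_E$. Thus Theorem \ref{filt}(1) gives
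\begin{equation}\label{gain}
\vert\Sigma_E\vert\le[s(U_0)\otimes E:E]\quad\mbox{if all these }\bar\Delta(E')\mbox{ are irreducible.}
\end{equation}

We claim that $\bar\Delta(E)$ is irreducible unless $E$ is exceptional. If $c\in[\fl_{-1},\fp_1]$, then (H2) forces $\dim\bar U=1$. Some element of $\fp_1$ then acts as $\partial/\partial\delta$, and the claim is clear.

Otherwise, view $\bar\Delta(E)^*$ as the space of truncated polynomial functions on $\bar U$ with values in $E^*$. Every non-zero submodule contains the constants. Fix $\pi$ and $z$ such that $X_{z^2}=X_{z^2}^\pi$ has non-zero square on $E$. The element $X_f$ acts through the linear and quadratic terms of the Taylor expansion of $f$. So, for $\xi\in J$,
\begin{align*}
X_{z^i}&\quad\mbox{acts as}\quad iz^{i-1}X_z+\tbinom i2z^{i-2}X_{z^2}\,,\\
X_{\xi z^i}&\quad\mbox{acts as}\quad z^iX_\xi+i\xi z^{i-1}X_z+iz^{i-1}X_{\xi z}+\tbinom i2\xi z^{i-2}X_{z^2}\,.
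\end{align*}
On the right, $X_z$ and $X_\xi$ are constant vector fields with $X_z(z)=0$, while $X_{\xi z}$ and $X_{z^2}$ act on $E^*$. The product $X_{\xi z^i}X_{z^{4-i}}$ is a polynomial in $i$ in which only one term has degree four. Hence
$$\textstyle\sum_{i=0}^4(-1)^i\binom4iX_{\xi z^i}X_{z^{4-i}}\quad\mbox{acts as}\quad6\,\xi\otimes(X_{z^2})^2\,.$$
Here $\xi$ runs through all linear functions on $\bar U$. Suppose a submodule contains all functions of degree $a$. The $v\in E^*$ for which it contains $g\otimes v$ for every $g$ of degree $a+1$ form a non-zero $\hat\fl_0$-submodule, hence all of $E^*$. The claim follows by induction on $a$. Together with \eqref{gain} and Lemma \ref{trace} it proves the first assertion.

Now suppose that some $E$ is exceptional. Then the elements $X^\pi_{z^2}$, which span $\fp_0$, have $p$-th power zero in $\hat\fl_0$. So $\fp_0$ is a $p$-ideal of $\hat\fl_0$. The kernel $\fu$ of $\fp_0\to\fh$ is a unipotent ideal and annihilates every $E$. As $\fh$ is simple with only inner derivations, $\hat\fl_0/\fu=\fh\oplus\hat\fc$. Thus every $E$ has the form $E_1\otimes E_2$, where $E_1$ is one of the $p^\ell$ irreducible restricted $\fh$-modules.

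Whether $E$ is exceptional depends only on $E_1$, and $\fh$ annihilates $U_0$. So \eqref{gain} applies to all non-exceptional $E$. By Lemma \ref{trace} for $\hat\fc$ they contribute at most
$$(p^\ell-1)\,p^{\dim U_0}(Cp)^{t(U_0)-\ell}\le(1-\gamma)\,b(U_0)\,.$$

If $E$ is exceptional, a long root vector of $\fh$ has square zero on $E_1$. Then the highest weight of $E_1$ is zero or fundamental. These modules occur in $\Lambda Y$, so their dimensions add up to at most $4^\ell$. Let $R$ be the weight space of $s(Y)\otimes E_1$ for a maximal torus of $\fh$ and the highest weight of $E_1$. All $p^\ell$ weights occur equally often in $s(Y)$, so $\dim R=p^{\dim Y-\ell}\dim E_1\le p^\ell\dim E_1$. Moreover, $[s(U)\otimes E:E]\le[R\otimes s(U')\otimes E_2:E_2]$. By Lemma \ref{trace} the sum over the exceptional $E$ is at most $(4p)^\ell p^{\dim U'}(Cp)^{t(U')-\ell}=\gamma\,b(U')$.
\end{proof}

For Hamiltonian algebras we need one more saving. We identify $V^*$ with $V$ by the symplectic form and let $\Pi$ be spanned by its inverse.

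\begin{pro}\label{small}
Suppose in addition that $L$ is Hamiltonian, that $\fl_0\subseteq\fsp(V)$ acts nilpotently on $\fl_{-1}/J$, and that $(\ad\delta)^2X_f\in\fl$ for all $\delta\in\fl_{-1}$ and all polynomials $f$ in $J$. Then $n(\hat L)\le(Cp)^{\rho(U_0)}$.
\end{pro}

\begin{proof}
Put $I:=J\cap J^\perp$, $U^\flat:=(\fl_{-1}\cap I^\perp)\oplus\fl_{<-1}$, and $j:=\dim U/U^\flat$. Then $U^\flat/U_0\cong J/I=Y$, and the composition factors of $U/U^\flat$ are trivial. So $b(U')=p^jb(U_0)$, and we may assume $j\ge1$. As $j\le\dim I\le\dim U_0$, it suffices by Proposition \ref{graded} to show for exceptional $E$ that
\begin{equation}\label{five}
\vert\Sigma_E\vert\le5^jp^{-j}\,[s(U)\otimes E:E]\,.
\end{equation}
Choose a basis $\delta_1,\dots,\delta_j\in\fl_{-1}$ of $U$ modulo $U^\flat$ and a basis $z_1,z_2,\dots$ of $I$ such that $\delta_a(z_i)=\delta_{ai}$ and $\langle z_i,z_{i+1},\dots\rangle_\F$ is $\fl_0$-stable for $i\le j+1$. Note that $U$ is abelian.

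{\em Claim: if $M$ is a non-zero graded quotient of $\Delta(E)$ with $[M:E]<(p/2)^j$, then $IM=0$.}

All composition factors of $M/U^\flat M$ over $\hat\fl_0$ are isomorphic to $E$. Counting dimensions, we find a non-trivial homogeneous relation $w=\sum_\alpha\delta^\alpha v_\alpha\in U^\flat M$ with $v_\alpha\in E$ and all $\alpha_a<p/2$. For $i\le j$ choose $\alpha$ with $v_\alpha\ne0$ and $\alpha_i$ maximal. For all $i>j$ use one fixed $\alpha$ with $v_\alpha\ne0$.

Put $f:=z^\alpha z_i$. Then $X_f$ is a multiple of $[\delta_1,X_{z_1f}]$ with $X_{z_1f}\in\fl$, so it centralizes $U^\flat$ also in $\hat\fl$. It maps $M$ into $IM$, because the fields $X_g$ with $g\in S^aI$ and $a\ge2$ annihilate $E$. As $X_fw$ has degree $-1$ and lies in $U^\flat IM$, it is zero. On the other hand, by the choice of $\alpha$ it is a non-zero multiple of $z_iv_\alpha$. Since $E$ is irreducible, we obtain $z_iE=0$ first for all $i>j$, and then for $i=j,\dots,1$. This proves the claim.

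Call $S\in\Sigma_E$ small if $[M(\{S\}):E]<\frac12(p/2)^j$. By Theorem \ref{filt}(1), at most $2^{j+1}p^{-j}[s(U)\otimes E:E]$ modules are not small. Let $\Sigma$ be the set of small ones, and assume $\Sigma\ne\emptyset$. The claim applies to all subsets of $\Sigma$ with one or two elements. So $IM(\Sigma)=0$ by Theorem \ref{filt}(3). Since $s(I)$ has at least $p^j$ trivial composition factors,
$$\vert\Sigma\vert\le[s(U/I)\otimes E:E]\le p^{-j}[s(U)\otimes E:E]\,.$$
As $2^{j+1}+1\le5^j$, this proves \eqref{five}.
\end{proof}

\section{Hamiltonian and contact Lie algebras}

Let $\fs$ be Hamiltonian or contact. Let $P$ be the Lie algebra of generating functions: $e^u\caO$ with the Poisson bracket, or $\caO$ with the contact bracket. It is a free $\caO$-module of rank one, and we also write $\tau$ for a generator of its socle. The homomorphism $P\to W$, $f\mapsto X_f$, satisfies $[f,ag]=X_f(a)g+a[f,g]$, and its image spans $W$ over $\caO$. So $\caO$ has no non-zero proper $P$-stable ideal. The derived algebra $P'$ maps onto $\fs$.

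We have $P=P'\oplus\F\tau$ for forms of the first type, for forms of the second type if $p\mid r+1$, and for contact algebras if $p\mid r+2$. Otherwise $P=P'$. When $P\ne P'$, let $\int$ be a linear form with kernel $P'$. The pairing $\int ag$ then identifies the $P$-modules $P^*$ and $\caO$.

Let $\caK\subseteq P\otimes P$ be the span of the elements
$$abf\otimes g-af\otimes bg-bf\otimes ag+f\otimes abg\qquad(a,b\in\caO,\ f,g\in P)\,.$$
The bracket vanishes on $\caK$, because its symbol is skew-symmetric. The next lemma shows that cocycles have the same property. Compare \cite{JV} for symplectic manifolds.

\begin{lem}\label{cocycle}
\begin{enumerate}
\item[(1)] Every $2$-cocycle $P\otimes P\to\F$ vanishes on $\caK$.
\item[(2)] An alternating form on $P$ vanishing on $\caK$ and on $P'\otimes P'$ is zero.
\item[(3)] Every $2$-cocycle of $P'$ extends to $P$.
\end{enumerate}
\end{lem}

\begin{proof}
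(1): We first show that $\fm^2P=[\fm^2P,\fm^2P]+\F\tau$, where $\fm^2$ is the ordinary square of $\fm$. We may pass to the graded algebra, which carries the standard bracket. Let $w=x^{(a)}y^{(b)}g\in\fm^2$ be a monomial, where $x,y$ are conjugate variables. Congruences are modulo $p$.
\begin{itemize}
\item If $a\not\equiv b$, then $w$ is a multiple of $[xy,w]$.
\item If $a\equiv b\not\equiv0$ and $a$ is not maximal, then $w$ is a multiple of the bracket $[y^2,x^{(a+1)}y^{(b-1)}g]$. The case where $b$ is not maximal is symmetric.
\item If $a\equiv b\equiv0$, write $w=g_1g_2$ with $g_i\in\fm$ multiples of monomials whose exponents in $x$ and $y$ are divisible by $p$. Then $[xg_1,yg_2]$ is $\pm w$ plus monomials with $a\equiv b\equiv1$.
\item If $w\ne\tau$ and all exponents except that of the contact variable $x_m$ are maximal, write $w=x^3\partial_mw'$ with $w'$ a multiple of a monomial. Then $[x^3,w']$ is a non-zero multiple of $w$ plus a monomial with $a\equiv b\equiv-2$.
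\end{itemize}
This covers all monomials other than $\tau$.

Let $B$ be a cocycle, and let $\caO$ act on $\caK$ through the first factor. Then $\tau\caK=\tau\otimes\fm^2P$. In particular, $\tau$ centralizes $\fm^2P$, so $B(\tau,\fm^2P)=0$ by what we have just shown. Since the bracket vanishes on $\caK$, the restriction of $B$ to $\caK$ is $P$-invariant. Its annihilator in $\caO$ is therefore a $P$-stable ideal containing $\tau$, hence all of $\caO$.

(2): For the remaining parts we may assume $P\ne P'$. Put $Q:=\fm^2P\cap P'$. Suppose that a form $\int\Phi(f)g$, with $\Phi\colon P\to\caO$, vanishes on $\caK$ and on $Q\otimes Q$. Then
$$ab\,\Phi(f)=a\Phi(bf)+b\Phi(af)-\Phi(abf)\,.$$
So $\Phi(\fm^2P)\subseteq\fm$ and $\fm^2\Phi(\tau)=0$. The orthogonal space of $Q$ is $\F+\mathrm{ann}\,\fm^2$, whence $\fm^2\Phi(\fm^2P)=0$. Taking $a,b\in\fm^2$ we get
\begin{equation}\label{six}
\fm^6\,\Phi(P)=0\,.
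\end{equation}
In the situation of (2) we also have $\Phi(P')\subseteq\F$. So $\Phi(P')=0$, and the alternating form is zero.

(3): The element $\tau$ acts nilpotently on $H^2(P',\F)$, and the classes it annihilates are those that extend to $P$. So it suffices to show that a cocycle $\tau\cdot B$ which extends to $P$ is a coboundary. This cocycle vanishes on $Q\otimes Q$. By (1), its extension is given by a derivation $\Phi\colon P\to\caO$ satisfying \eqref{six}.

The sums $\sum a_i\Phi(f_i)$ with $\sum a_iX_{f_i}=0$ form an ideal of $\caO$. It is $P$-stable because $\Phi$ is a derivation, and it is proper by \eqref{six}. So it is zero, and $\Phi(f)=\vartheta(X_f)$ for a $1$-form $\vartheta$, which is closed. As $\fm^6\vartheta=0$, none of the monomial forms $du_i$ occurs in $\vartheta$. Hence $\vartheta=d\varphi$, and $\int\Phi(f)g=-\int\varphi[f,g]$.
\end{proof}

\begin{pro}\label{ham}
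Assume \eqref{hyp}. Then $n(\hat L)\le p\,(Cp)^{\mt(L)}$. If $r<p-2$, then $n(\hat L)\le(Cp)^{\mt(L)}$.
\end{pro}

\begin{proof}
Put $P_{(j)}:=\caO_{(j+2)}P$. The algebra $L$ acts on $P$ by derivations, compatibly with the action of $\caO$, and we have $LP\subseteq P'$ and $L_{(i)}P_{(j)}\subseteq P_{(i+j)}$. Pull the cocycle $B$ of Theorem \ref{filt} back to $P'$ and extend it to $P$, keeping its name. By Lemma \ref{cocycle}(2),
\begin{equation}\label{equi}
B(xf,g)+B(f,xg)=B(x,X_{[f,g]})\qquad(x\in L,\ f,g\in P)\,.
\end{equation}
In particular, $B(f,g)=B(X_f,X_g)$ whenever $X_f\in L$ and $g\in P'$. Put
$$P^{(j)}:=\{f\in P_{(j)}\mid B(f,P_{(1-j)})=0\}\,.$$
By \eqref{equi}, $L^{(i)}P^{(j)}\subseteq P^{(i+j)}$. So the image $J$ of $P^{(-1)}$ in $\gr_{-1}P\cong V$ is an $\fl_0$-submodule. Define $U_0$ by this $J$, and put $\kappa:=\dim\fl_{-1}/(\fl_{-1}\cap J)$.

{\em Step 1: bounds for $\kappa$.} The symbol of $x\in L^{(-1)}$ lies in $J$ if three successive linear conditions hold:
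$$\mbox{(a) }x=X_f\mbox{ for some }f\in P\,,\qquad\mbox{(b) }f\in P_{(-1)}\,,\qquad\mbox{(c) }B(f,\tau)=0\,.$$
Condition (c) is automatic if $P=P'$. Put $\epsilon:=\dim P/P'$.
\begin{itemize}
\item For the first type, (a) has codimension at most $2k$ by Proposition \ref{tori}, and (b) is achieved by subtracting a constant. So $\kappa\le2k+1$.
\item For the second type, $x\omega\in\F\omega$, and (a) means $x\omega=0$ because $e^u\Omega$ is acyclic. So $\kappa\le2+\epsilon$. If $\fl_0\not\subseteq\fsp(V)$, then (a) is achieved by subtracting an element of $L^{(0)}$, and $\kappa\le1+\epsilon$.
\item In the contact case (a) and (b) always hold, so $\kappa\le\epsilon$.
\end{itemize}
If $\fl_0\subseteq\fsp(V)$, then $\fl_0$ acts nilpotently on $\fl_{-1}/(\fl_{-1}\cap J)$. Indeed, let $y\in L^{(0)}$. Then $[y,x]$ satisfies (a). If $x$ satisfies (a), then $[y,x]$ satisfies (b), since $y$ annihilates $\gr_{-2}P$. If $x$ satisfies (b) and $P\ne P'$, then $y\tau=0$, and $B(yf,\tau)=0$ by \eqref{equi}.

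{\em Step 2: $\rho(U_0)\le\mt(L)$.} Let $2s$ be the rank of the symplectic form on $U_1:=\fl_{-1}\cap J^\perp$. As $U_1\cap J$ lies in its radical, $2s\le\kappa$. A torus of $\fsp(V)$ annihilating $U_1$ has dimension at most $r-\dim U_1+s$, and $\dim\fl_{<-1}\le D-2r$. So a torus $T\subseteq\fl_0\cap\fsp(V)$ annihilating $U_0$ satisfies
\begin{equation}\label{rank}
\dim U_0+\dim T\le D-r+s\,.
\end{equation}
A torus $T\subseteq\fl_0$ that annihilates $U_0$ and does not lie in $\fsp(V)$ does not exist for the first type. In the other cases it forces $s=0$, and in the contact case also $\fl_{-2}=0$. Then $\dim U_0+\dim T$ is at most $D-r+1$ for the second type and at most $D-r$ in the contact case. Now Step 1 and Proposition \ref{tori} give $\rho(U_0)\le\mt(L)$. In view of \eqref{basic} we may assume from now on that $U_0\ne U$.

{\em Step 3: construction of vector fields.} Since $U_0\ne U$, the set $L^{(-1)}P^{(-1)}\subseteq P^{(-2)}$ contains a generator $h$ of the $\caO$-module $P$. By Lemma \ref{cocycle}(1),
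$$B(abh,g)=B(ah,bg)+B(bh,ag)-B(h,abg)\,.$$
So $ah\in P^{(i)}$ and $bh\in P^{(j)}$ imply $abh\in P^{(i+j+2)}$. Hence every polynomial in $J$ that is homogeneous of degree $i+2$ is the symbol of some $f\in P^{(i)}$.

Let $i\ge3$, so that $B(f,P)=0$, and let $x\in L^{(-1)}$. We claim that $[x,X_{xf}]\in L^{(i-2)}$. For $y\in L_{(3-i)}$ write $[x,y]=X_g$ with $g\in P'$. The cocycle identity and \eqref{equi} give
$$B([x,X_{xf}],y)=B(x,[X_{xf},y])-B(xf,g)=B\big(x,[X_{xf},y]-X_{[f,g]}\big)\,.$$
The last argument lies in $L_{(2)}$, so this is zero, as claimed. Taking symbols and differentiating further, we obtain (H1), and $(\ad\delta)^2X_f\in\fl$ for all $\delta\in\fl_{-1}$ and all polynomials $f$ in $J$. Condition (H2) is the Poincar\'e lemma, and (H3) holds with $Y=J/(J\cap J^\perp)$.

{\em Step 4: conclusion.} If $L$ is Hamiltonian and $\fl_0\subseteq\fsp(V)$, then Proposition \ref{small} finishes the proof. This includes all forms of the first type. In the remaining cases $D-r+\kappa\le\mt(L)+\epsilon$, and we apply Proposition \ref{graded}.

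Put $j:=\dim\fl_{-1}/(U_1+J)=\dim U'-\dim U_0$. If $j=0$, then $b(U')=b(U_0)$. If $j>0$, then the modules $\fl_{-1}/(U_1+J)$ and $J\cap J^\perp$ pair non-trivially. So a torus annihilating $U'$ lies in $\fsp(V)$. As $2s+j\le\kappa$, \eqref{rank} gives $\rho(U')\le D-r+\kappa$. Since $U'\ne0$, it follows that $b(U')\le p^\epsilon(Cp)^{\mt(L)}$. Finally, in these cases $\epsilon=0$ if $r<p-2$.
\end{proof}

\section{Graded special Lie algebras}

Let $\mu:=dx_1\wedge\dots\wedge dx_m$ with $m\ge3$, and let $\fs:=\{X\in W\mid\iota_X\mu\mbox{ is exact}\}$. Here $\int$ denotes the coefficient of $\tau$ or of $\tau\mu$. The {\em order\/} of a tensor is the least degree of a monomial in its coefficients.

If $m>3$, then $\dim H^2(\fs,\F)=\binom m2$ by \cite{Fa}. The cocycles $\int\beta(X,Y)$ with $\beta\in\Omega^2$ closed are coboundaries exactly when $\beta$ is exact, and every coboundary arises in this way. So they exhaust all cocycles.

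If $m=3$, then $\langle X,Y\rangle:=\int\iota_X\mu\wedge\gamma$, where $d\gamma=\iota_Y\mu$, is a non-degenerate invariant symmetric form on $\fs$. By the description of $\mathrm{Der}\,\fs$ in \cite[\S7.1]{St}, every cocycle is $\langle[Z,X],Y\rangle$ for some $Z\in W_p$ with $Z\mu\in\F\mu$. Skew-symmetry forces $Z\mu=0$.

\begin{pro}\label{special}
Assume \eqref{hyp}. Then $n(\hat L)\le(Cp)^{D-1}$.
\end{pro}

\begin{proof}
By Theorem \ref{index} we may assume that $p>7^{D-1}$. In particular, $p>m+5$. A torus of $\fsl(V)$ fixing a subspace of dimension $a<m$ has dimension at most $m-a-1$, and $\dim\fl_{<-1}\le D-m$. So \eqref{basic} suffices if $\fl_{-1}\ne V$. For the same reason Proposition \ref{graded} suffices if (H1)--(H3) hold and either $Y\ne0$ or no $E$ is exceptional. We may thus choose $X_1,\dots,X_m\in L^{(-1)}$ with symbols $\partial_1,\dots,\partial_m$.

Let $\beta$, respectively $Z$, represent the restriction of $B$ to $\fs$, and put $\nu:=\deg\tau-3$. Let $-1\le j\le5$. The space $L_{(1-j)}$ consists of the $Y$ with $\iota_Y\mu=d\gamma$ for some $\gamma$ of order at least $3-j$. Integration by parts shows that, for $X\in L_{(j)}$,
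\begin{equation}\label{crit}
X\in L^{(j)}\iff X\beta\mbox{, respectively }[Z,X]\mbox{, has order at least }\nu+j+1\,.
\end{equation}
If $m>3$, let $2q$ be the rank of the constant term $\beta_0$ of $\beta$. By \eqref{crit}, $\fl_0$ annihilates $\beta_0$. Below, $f$ denotes a function of order at least $j+2$.

{\em Case 1: $m>3$ and $m\ge2q+2$.} The form $\beta^{q+1}$ vanishes at $0$, and its derivatives along the $X_a$ have order at least $\nu$. So it has order at least $\nu+1$. Consider the $\beta$-orthogonal complement of a non-degenerate free submodule of $W$ of rank $2q$. Its values at $0$ fill $\ker\beta_0$, and $\iota_{Y_1}\beta$ has order at least $\nu+1$ for every $Y_1$ in it. For two such fields put
$$X:=\dv(fY_1)Y_2-\dv(fY_2)Y_1+f[Y_1,Y_2]\,.$$
Then $\iota_X\mu=\pm d(f\iota_{Y_1}\iota_{Y_2}\mu)$. The form $\iota_{[Y_1,Y_2]}\beta=Y_1\iota_{Y_2}\beta-\iota_{Y_2}d\iota_{Y_1}\beta$ has order at least $\nu$. So $X\beta=d\iota_X\beta$ has order at least $\nu+j+1$, and $X\in L^{(j)}$. This gives (H1) and (H3) with $J=V^*$, $Y=\ker\beta_0$, $\Pi=\Lambda^2Y$, and $\fh=\fsl(Y)$. Here $\fp_i$ is the kernel of the divergence $S^{i+1}J\otimes Y\to S^iJ$.

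{\em Case 2: $m=2q$.} Write $\beta^q=\varphi\mu$. Then $d\varphi$ has order at least $\nu$. The field $X$ with $\iota_X\mu=df\wedge\beta^{q-1}$ satisfies $q\,X\beta=d\varphi\wedge df$, so it lies in $L^{(j)}$. This gives (H1) and (H3) with $J=V^*$, $Y=V$, $\fh=\fsp(V)$, and $\fp_i\cong S^{i+2}J$.

{\em Case 3: $m=2q+1>3$, or $m=3$.} In the first situation define $Z$ by $\iota_Z\mu=\beta^q$. In the second put $q:=1$. Call a tensor $\xi$ {\em $i$-good\/} if $\xi$ has order at least $i$ and $Z\xi$ has order at least $\nu+i$. The index $i$ is additive under products and contractions. By \eqref{crit} the elements of $L^{(j)}$ are $(j+1)$-good. So the $X_a$ and the dual $1$-forms $\vartheta_a$ are $0$-good.

Let $J$ be the space of linear parts of the $1$-good functions. It is $\fl_0$-stable, and $\fl_0\subseteq J\otimes V$. Let $f$ be $(j+2)$-good, and define $X$ by $\iota_X\mu=d(f\vartheta_a)\wedge\beta^{q-1}$. Then $dZ(f\vartheta_a)$ equals $\iota_{[Z,X]}\mu$ if $m=3$, and it equals $-q\,X\beta$ if $m>3$. Hence $X\in L^{(j)}$.

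Suppose that $J\ne0$. Then (H1) holds, with $\Pi$ corresponding to $V^*\wedge\beta_0^{q-1}$. If $m=3$, then for $i\ge0$ the space $\fp_i$ is the kernel of the divergence $S^{i+1}J\otimes V\to S^iJ$, and $\fh=\fsl(V/J^\perp)$. If $m>3$, then $J$ lies in the symplectic space $Z(0)^\perp$, we have $\fp_i\cong S^{i+2}J\oplus S^{i+1}J\cdot Z(0)$, and $\fh=\fsp(J/\mathrm{rad}\,J)$. So (H3) holds, and in both situations $\fl_0=\fp_0$.

In all three cases $\bar U=J^*$. The Koszul complexes of $S(J)$ are then de Rham complexes, which are exact in the degrees concerned. So (H2) follows from our descriptions of $\fp_i$.

Only two possibilities in Case 3 remain. The first is that $J\ne0$, $Y=0$, and some $E$ is exceptional. Then $\fl_0=\fp_0$ is unipotent, so $E=\F$ is the only irreducible $\hat\fl_0$-module. Take a non-zero element $e=X^\pi_{z^2}$. It is nilpotent of rank one on $U$, so its cokernel on $s(U)$ has dimension at most $(2p-1)p^{D-2}$. An endomorphism of $M(\Sigma_E)$ is determined by the image of $E$, which lies in the kernel of $e$. Kernel and cokernel of $e$ on $M(\Sigma_E)$ have the same dimension. Hence $n(\hat L)\le2p^{D-1}$ by Theorem \ref{filt}(2).

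The second possibility is $J=0$, and we show that it does not occur. If a function $g$ is $i$-good with $i\ge1$, then $X_ag$ is $(i-1)$-good. So $J=0$ implies that no function, and hence no $1$-form, of order exactly $i\ge1$ is $i$-good. In particular, the kernel of $Z$ on $\caO$ is $\F$. Thus $Z\caO=\ker\int$, and $Zw=1$ for some $w\in\fm$. As $Z(dw)=0$, we must have $dw(0)\ne0$.

Consider the closed $1$-forms $\vartheta$ with $Z\vartheta\in\F\,d\tau$. They include $dw$. They also represent every class in $H^1(\Omega)$, because $Z$ acts trivially on cohomology and $\caO=Z\caO+\F\tau$. So they form a space of dimension at least $m+1$, and one of them satisfies $\vartheta\ne0$ and $\vartheta(0)=0$. Then $Z\vartheta\ne0$, say $Z\vartheta=d\tau$. This form has order $\nu+2$, so $\vartheta$ has order at least $3$. Now multiply
$$Z(\vartheta(X_a))=X_a\tau+\vartheta([Z,X_a])$$
by $w$ and integrate. The left side gives $-\int\vartheta(X_a)$, which is zero because $\vartheta$ is closed and $\iota_{X_a}\mu$ is exact. The last term gives zero because its product with $w$ has order at least $\nu+4>\deg\tau$. Hence $0=\int wX_a\tau=-(X_aw)(0)$ for all $a$. This contradicts $dw(0)\ne0$.
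\end{proof}

\section{Classical Lie algebras}

Let $G$ be a simple adjoint group of rank $\ell$, not of type $A$, with Lie algebra $L$, Weyl group $\caW$, exponents $m_i$, and Coxeter number $h\ge4$. Let $\chi$ correspond to a nilpotent element $e$ under an invariant form, and let $\caB_e$ be the Springer fibre. The Springer action is normalized so that $H^0(\caB_e)$ is trivial. For $w\in\caW$ let $d(w)$ be the dimension of its fixed space in the reflection representation. Recall that $\sum_wx^{d(w)}=\prod_i(x+m_i)$.

\begin{lem}\label{green}
If $\psi$ is a character of $\caW$ with $0\le\psi(w)\le a\,p^{d(w)}$ for all $w$, then $\langle H^*(\caB_e),\psi\rangle\le a\,(4.6\,p)^\ell$.
\end{lem}

\begin{proof}
Let $q$ run through the powers of a sufficiently divisible power of $p$. For a unipotent class $v$ of $G(\F_q)$ put $f_v(q):=\vert\caW\vert^{-1}\sum_w\psi(w)Q_w(v)$, where the $Q_w$ are the Green functions, and let $z_v(q)$ be the order of the centralizer. Both are real polynomials in $q$, and $z_v$ is positive on $(1,\infty)$. For the split class corresponding to $e$ we have
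$$\textstyle f_v(q)=\sum_i\langle H^{2i}(\caB_e),\psi\rangle q^i\,,\qquad z_v(q)\le\vert A\vert\,q^{\dim G}\ \mbox{ for real }q>1\,,$$
where $A$ is the component group, and the odd cohomology vanishes (see \cite{Sho}). The orthogonality relations \cite[\S7.6]{Ca} give
$$\sum_v\frac{f_v(q)^2}{z_v(q)}=\frac1{\vert\caW\vert}\sum_w\frac{\psi(w)^2}{\det(q-w)}\,.$$
This is an identity of rational functions, so we may put $q:=1+1/h$. Then all terms are non-negative, and $\det(q-w)\ge h^{-d(w)}$. Keeping one term on the left, we obtain
$$\langle H^*(\caB_e),\psi\rangle^2\le a^2\,\vert A\vert\,(1+1/h)^{(h+1)\ell}\,\vert\caW\vert^{-1}\textstyle\prod_i(p^2h+m_i)\,.$$
In every type $\vert A\vert\le2.5^\ell$ and $h^\ell\le2.72^\ell\vert\caW\vert$. Moreover, $(1+1/h)^{h+1}\le3.06$ and $m_i<h$. As $2.5\cdot2.72\cdot3.06\,(p^2+1)\le(4.6\,p)^2$, the lemma follows.
\end{proof}

\begin{pro}\label{class}
If $\chi$ is nilpotent, then $\vert\irr(L,\chi)\vert\le(7p)^\ell$.
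\end{pro}

\begin{proof}
Suppose first that $G$ is exceptional. Then $p>h$. By \cite[Theorem 7.1.1]{BMR} and \cite{BMR2}, each of the $\vert\caW\vert^{-1}\prod_i(p+m_i)$ central characters belongs to at most $\dim H^*(\caB_e)$ irreducible modules. Apply Lemma \ref{green} to the corresponding multiple of the regular character. Since $\prod_i(p+m_i)\le(p+h/2)^\ell$, we can take $a=1.5^\ell$.

Now let $G$ be of type $B$, $C$, or $D$, where $p$ may be smaller than $h$. Let $\hat L$ be the twist defined by $\chi$, let $\Gamma$ be the group scheme of height one with Lie algebra $\hat L$, and let $\mathcal{X}:=\Hom(\mu_p,\Gamma)$. Its points are the pairs $(t,\alpha)\in L\times\F$ with $t^{[p]}=t$ and $\alpha^p+\chi(t)^p=\alpha$.

Embed $\Gamma$ into some $\mathrm{GL}_n$ and apply the Main Theorem of Vezzosi and Vistoli \cite{VV} to the action of $\mathrm{GL}_n$ on $\mathrm{GL}_n/\Gamma$. Together with the Riemann--Roch theorem of \cite{EG}, it shows that the number of irreducible $\Gamma$-modules is the rank of the $\Gamma$-equivariant Chow group of $\mathcal{X}$. As $\Gamma$ is infinitesimal, this is the rank of $\mathrm{CH}(\mathcal{X})$. We have $u(\hat L)=\prod_{i\in\F_p}u(L,i\chi)$, and the non-zero multiples of $\chi$ are conjugate. Thus
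\begin{equation}\label{chow}
\mathrm{rk}\,\mathrm{CH}(\mathcal{X})=p^\ell+(p-1)\vert\irr(L,\chi)\vert\,.
\end{equation}

The orbits of toral elements $t\in L$ correspond to the $\caW$-orbits on $\F_p^\ell$. The orbit of $t$ is fibred over a partial flag variety $\caP^t$, and the fibres have the form $t+\mathfrak{n}$, where $\mathfrak{n}$ is the nilradical of a parabolic subalgebra. Let $\caP^t_e\subseteq\caP^t$ be the locus where $\chi(\mathfrak{n})=0$, that is, where the parabolic subalgebra contains $e$. There $\chi$ vanishes on the fibres, so the corresponding part of $\mathcal{X}$ consists of $p$ affine space bundles over $\caP_e^t$. Over the complement it is a single affine space bundle, since $\chi(t)=\alpha'-\alpha'^p$ for the coordinate $\alpha':=\alpha+\chi(t)$. The ranks of the groups $\mathrm{CH}(\caP^t)$ add up to $p^\ell$. So \eqref{chow} gives
$$\vert\irr(L,\chi)\vert\le\frac p{p-1}\sum_t\mathrm{rk}\,\mathrm{CH}(\caP_e^t)\,.$$

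The variety $\caB_e$ is paved by affine spaces (see \cite{DLP} and \cite[\S11]{Ja}), so its cycle map is injective. The map $\caB_e\to\caP_e^t$ is a base change of the proper, generically finite map between the smooth Grothendieck resolutions. Refined pull-back therefore shows that the rational cycle map of $\caP_e^t$ is injective as well. Moreover, $H^*(\caP_e^t)=H^*(\caB_e)^{\caW_t}$ by \cite{BM}. So the last sum is at most $\langle H^*(\caB_e),\psi\rangle$, where $\psi(w)=p^{d(w)}$ is the permutation character on $\F_p^\ell$. Now apply Lemma \ref{green}.
\end{proof}

\section{The number of irreducible modules}

We can now prove the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ such that
$$\vert\irr(L,\chi)\vert\le(Cp)^{\mt(L)}$$
for every finite-dimensional restricted Lie algebra $L$ over an algebraically closed field of characteristic $p>3$ and every linear form $\chi$ on $L$. If $p>30$, one can take $C=10$.
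\end{thm}

\begin{proof}
For $p<30$, Theorem \ref{first}(2) gives the bound with $C=29^7$. Let $p>30$, and put
$$\varepsilon(d):=\max\{0,\,3/p-3/\sqrt d\}\,,\qquad C(d):=7p^{\varepsilon(d)}\,.$$
The function $C(d)$ is non-decreasing and at most $7\cdot31^{3/31}<10$. We prove by induction on $d:=\dim L$ that $N(L)\le(C(d)p)^{\mt(L)}$.

It suffices to bound $n(\hat L)$ for the twists of $L$ itself. By Proposition \ref{cliff} we may assume that $L$ is the minimal $p$-envelope of a simple Lie algebra $\fs$. By \cite{PS}, $\fs$ is classical or of Cartan type.

If $\fs$ is of type $A_\ell$, then $N(L)\le p^\ell$ by Theorem \ref{index}. This suffices, because either $\mt(L)=\ell$, or $\mt(L)=\ell-1\ge p-2$. Any other classical algebra has a non-degenerate invariant form and only inner derivations. So its central extensions split, and $u'(\hat L)=u(L,\chi)$ for some $\chi$. If $\chi$ is nilpotent, apply Proposition \ref{class}. If not, then $u(L,\chi)$ is Morita equivalent to a reduced enveloping algebra of a proper Levi subalgebra \cite[Theorem 3.2]{FP}, and the induction hypothesis applies.

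The Witt algebras and the non-graded special algebras are covered by Theorem \ref{first}(1). In the remaining cases $(\dim V)^2<d$, so \eqref{hyp} holds with $C=C((\dim V)^2)$. Propositions \ref{tori}, \ref{ham}, and \ref{special} then settle the graded special algebras, and the Hamiltonian and contact algebras with $r<p-2$.

Finally, let $\fs$ be Hamiltonian or contact with $r\ge p-2$. Then $2r\ge p$ and $d\ge p^{2r}-2\ge36r^2$, so $\varepsilon(d)-\varepsilon(4r^2)\ge1/r$. As $\mt(L)\ge r$, Proposition \ref{ham} yields
$$n(\hat L)\le p\,\big(C(4r^2)\,p\big)^{\mt(L)}\le\big(C(d)\,p\big)^{\mt(L)}\,.\qedhere$$
\end{proof}

\noindent {\bf Remark.} The proof does not give $C=1$. Apart from the treatment of small primes and large ranks, constants are lost in Lemma \ref{green} and in the count of the modules attached to exceptional $E$. By Proposition \ref{cliff}, Feldvoss's conjecture would follow from the inequality $n(\hat L)\le p^{\mt(L)}$ for the twists of the minimal $p$-envelopes of the simple Lie algebras not covered by Theorem \ref{first}(1).

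\begin{thebibliography}{99}

\bibitem{BF} G. Benkart and J. Feldvoss, Some problems in the representation theory of simple modular Lie algebras, in: {\it Lie Algebras and Related Topics}, Contemp. Math. {\bf 652}, Amer. Math. Soc., 2015; arXiv:1503.06762.

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c, and D. Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, {\it Ann. of Math.} {\bf 167} (2008), 945--991.

\bibitem{BMR2} R. Bezrukavnikov, I. Mirkovi\'c, and D. Rumynin, Singular localization and intertwining functors for reductive Lie algebras in prime characteristic, {\it Nagoya Math. J.} {\bf 184} (2006), 1--55.

\bibitem{BiF} Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} {\bf 720} (2016), 199--216.

\bibitem{Bl} R. J. Blattner, Induced and produced representations of Lie algebras, {\it Trans. Amer. Math. Soc.} {\bf 144} (1969), 457--474.

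\bibitem{BM} W. Borho and R. MacPherson, Partial resolutions of nilpotent varieties, {\it Ast\'erisque} {\bf 101--102} (1983), 23--74.

\bibitem{Ca} R. W. Carter, {\it Finite Groups of Lie Type}, Wiley, 1985.

\bibitem{DLP} C. De Concini, G. Lusztig, and C. Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, {\it J. Amer. Math. Soc.} {\bf 1} (1988), 15--34.

\bibitem{EG} D. Edidin and W. Graham, Riemann--Roch for equivariant Chow groups, {\it Duke Math. J.} {\bf 102} (2000), 567--594.

\bibitem{Fa} R. Farnsteiner, Dual space derivations and $H^2(L,F)$ of modular Lie algebras, {\it Canad. J. Math.} {\bf 39} (1987), 1078--1106.

\bibitem{FSW} J. Feldvoss, S. Siciliano, and Th. Weigel, Restricted Lie algebras with maximal $0$-PIM, arXiv:1407.1902.

\bibitem{FP} E. M. Friedlander and B. J. Parshall, Modular representation theory of Lie algebras, {\it Amer. J. Math.} {\bf 110} (1988), 1055--1093.

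\bibitem{Hum} J. E. Humphreys, Modular representations of simple Lie algebras, {\it Bull. Amer. Math. Soc.} {\bf 35} (1998), 105--122.

\bibitem{JV} B. Janssens and C. Vizman, Universal central extension of the Lie algebra of Hamiltonian vector fields, {\it Int. Math. Res. Not.} (2016), 4996--5047.

\bibitem{Ja} J. C. Jantzen, Nilpotent orbits in representation theory, in: {\it Lie Theory}, Progr. Math. {\bf 228}, Birkh\"auser, 2004, 1--211.

\bibitem{MR} G. Malle and G. R. Robinson, On the number of simple modules in a block of a finite group, {\it J. Algebra} {\bf 475} (2017), 423--438.

\bibitem{PS} A. Premet and H. Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, {\it J. Algebra} {\bf 320} (2008), 3559--3604.

\bibitem{Ru} A. N. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of types $S$ and $H$, {\it Math. USSR Izv.} {\bf 9} (1975), 465--480.

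\bibitem{Shen} G. Shen, Graded modules of graded Lie algebras of Cartan type III, {\it Chinese Ann. Math. Ser. B} {\bf 9} (1988), 404--417.

\bibitem{Shi} Y. Shi, Simple modules of restricted Lie algebras, arXiv:2612.08351.

\bibitem{Sho} T. Shoji, Green functions of reductive groups over a finite field, {\it Proc. Sympos. Pure Math.} {\bf 47}, Part 1 (1987), 289--301.

\bibitem{Sk1} S. M. Skryabin, The normal shapes of the symplectic and contact forms over algebras of divided powers, arXiv:1906.11496.

\bibitem{Sk2} S. M. Skryabin, Toral rank one simple Lie algebras of low characteristics, {\it J. Algebra} {\bf 200} (1998), 650--700.

\bibitem{St} H. Strade, {\it Simple Lie Algebras over Fields of Positive Characteristic I: Structure Theory}, de Gruyter, 2004.

\bibitem{Ve} M. Vergne, Construction de sous-alg\`ebres subordonn\'ees \`a un \'el\'ement du dual d'une alg\`ebre de Lie r\'esoluble, {\it C. R. Acad. Sci. Paris} {\bf 270} (1970), A173--A175.

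\bibitem{VV} G. Vezzosi and A. Vistoli, Higher algebraic $K$-theory of group actions with finite stabilizers, {\it Duke Math. J.} {\bf 113} (2002), 1--55.

\end{thebibliography}

\end{document}
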